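# Threshold, Timing and Failure Rate of Stochastic Resonance in Deterministic Lorenz Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that noise-free stochastic resonance occurs in Lorenz maps whose control parameter oscillates slowly across the onset of chaos, and we determine its asymptotic laws. The alternation of regular and chaotic motion persists or dies out according to the sign of an explicit integral. When it persists, the Lyapunov exponent is positive and correlations do not decay. A regular interval is then skipped with probability $(1+o(1))e^{-\alpha T}$, where $T$ is the forcing period and $\alpha$ is the mean escape rate of the unforced maps. We also obtain the position, width and shape of every peak of the residence-time distribution. Neither piecewise linearity nor a Markov partition is assumed.

---

Stochastic resonance entered physics as a model for the recurrence of ice ages [1]. It has since been found in lasers, electronic circuits and neurons; see Ref. [2] for a review. Its usual ingredients are two states, a periodic signal and noise, but chaos can replace the noise [3].

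Crisanti, Falcioni, Paladin and Vulpiani [4] found a version in which chaos is also one of the two states. They integrated the Lorenz equations with Rayleigh number $R(t/T)$, where
$$R(s)=R_0-A\cos 2\pi s \tag{1}$$
crosses the value $R_{cr}$ at which steady convection loses stability. Regular and chaotic intervals alternated in step with the forcing, with a positive Lyapunov exponent and persistent correlations. The lengths of the chaotic intervals clustered near odd multiples of $T/2$, with geometrically decreasing weights. The probability of skipping a regular interval was fitted by $e^{-\alpha T}$.

Later analytic treatments used piecewise linear maps [5,6]. For a Markov map with square-wave forcing, Reibold *et al.* [5] expressed the residence-time distribution through products of static escape factors. The delayed death of chaos under a varying parameter has been studied in a Lorenz-type map [7] and, numerically, in the Lorenz equations [8]. The closest theorems known to us concern averaging for slowly varying expanding maps [9], loss of memory with small moving holes [10], and escape rates for small random holes [11]. They do not follow an orbit through a regular interval, where expansion is lost for a time of order $T$. Nor do they give the probability of surviving large holes up to a factor tending to one.

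This letter does both, for a class of nonlinear cusp maps of the kind that describes successive maxima in the Lorenz model [12]. We prove the analogue of each noise-free observation of Ref. [4] and compute the constants. The switching times and the condition for resonance turn out to differ from those suggested there. The theorem concerns maps; we do not prove it for the differential equations.

We consider, for integer $T$,
$$x_{n+1}=f_{R_n}(x_n),\qquad R_n=R(n/T), \tag{2}$$
and call $n/T$ the phase. The fixed point $x=0$ represents steady convection. We make three assumptions for $|R-R_0|\le A$.

**(H1)** The map $f_R:[0,X]\to[0,X)$, with $X>1$, vanishes only at $0$. On the two sides of $x=1$,
$$f_R(x)=m(R)-\phi_\pm\big(R,|x-1|^{\beta(R)}\big). \tag{3}$$
Here $m>1$, $\beta\in(0,1)$ and $\phi_\pm$ are smooth, $\phi_\pm(R,0)=0$, and $\partial_2\phi_\pm>0$.

**(H2)** The map expands in the coordinate $\log x$:
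$$D_R(x)=x|f_R'(x)|/f_R(x)>1\qquad (x\neq0,1). \tag{4}$$
The exponent $\mu(R)=\log f_R'(0)$ has the sign of $R-R_{cr}$.

By (4), $f_R(x)/x$ increases on $(0,1]$, so the loss of stability is subcritical. For $R<R_{cr}$ there is exactly one fixed point $u(R)\in(0,1)$, and it is repelling. We put $u=0$ for $R\ge R_{cr}$, and $v(R)=f_R(m(R))$.

**(H3)** There is a boundary crisis at $R_*$, where $R_0-A<R_*<R_{cr}<R_0+A$. That is, $v-u$ has the sign of $R-R_*$ and a nonzero derivative at $R_*$. For $R\ge R_*$, every subinterval of $[v,m]$ has an iterate equal to $[v,m]$.

Define $0<a<b<1/2$ by $R(\pm a)=R_*$ and $R(\pm b)=R_{cr}$, and set
$$\bar\mu=\int_0^1\mu(R(s))\,ds,\qquad \Delta=\int_{-a}^{1-b}\mu(R(s))\,ds>\bar\mu . \tag{5}$$
If $\Delta>0$, there is a unique $r\in(b,1-b)$ with
$$\int_{-a}^{r}\mu(R(s))\,ds=0, \tag{6}$$
and we put $\sigma=|\mu(R_*)|/\mu(R(r))$.

For $R\ge R_*$, let $\lambda(R)>0$ be the Lyapunov exponent of the unforced attractor, and put $\kappa(R)=0$. For $R<R_*$, let $\kappa(R)>0$ be the escape rate, that is, the exponential decay rate in $l$ of the measure of $\{f_R^l>u\}$. We shall see that $\kappa\sim\chi(R_*-R)^\gamma$ as $R\uparrow R_*$, with $\gamma=1/\beta(R_*)$ and $\chi>0$ given by (22). Put
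$$\alpha=\int_{-a}^{a}\kappa(R(s))\,ds,\qquad \tau_T=\left[\frac{(\gamma+1)\,T^\gamma}{\chi\,R'(a)^\gamma}\right]^{1/(\gamma+1)}. \tag{7}$$

Fix any $0<\delta<\min_R f_R(X)$. Cycles consist of $T$ steps, and cycle $0$ starts at $n_0=-\lfloor bT\rfloor$. The *regular interval* of a cycle runs from the first to the last visit to $(0,\delta]$. If there is no visit, the cycle is *skipped*. Let $W,W'$ be independent, with $\mathrm{Prob}(W>t)=\mathrm{Prob}(W'>t)=\exp(-t^{\gamma+1})$ for $t\ge0$.

**Theorem.** *Assume (H1)–(H3), and let $T$ be sufficiently large.*

*(i) If $\Delta<0$, almost every orbit converges to $0$. If $\Delta>0$, one cycle maps an interval $Q$ into itself. It has a unique invariant density on $Q$, which is mixing and gives the statistics of almost every orbit starting there. For $\bar\mu>0$ this holds for almost every orbit in $(0,X]$. For $\bar\mu<0<\Delta$ this state coexists with the attracting point $0$.*

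*In what follows $\Delta>0$, probabilities refer to this stationary state, and $T\to\infty$.*

*(ii) The Lyapunov exponent $\lambda_T$ is positive, and*
$$\lambda_T\to\int_r^{1-a}\lambda(R(s))\,ds. \tag{8}$$
*The time-averaged autocovariance of $x_n$ at lag $t\ge2T$ is a $T$-periodic function plus $O(e^{-ct})$. At multiples of $T$, the periodic function stays bounded away from zero.*

*(iii) A cycle is skipped with probability*
$$P(T)=(1+o(1))\,e^{-\alpha T}. \tag{9}$$

*(iv) If $[i,j]$ is the regular interval of cycle $0$, then in distribution*
$$\Big(\frac{i+aT}{\tau_T},\ \frac{rT-j}{\tau_T}\Big)\to(W,\sigma W). \tag{10}$$
*With probability tending to one, $\int_{i/T}^{j/T}\mu(R(s))\,ds=O(1/T)$.*

*(v) A regular interval is followed by exactly $k\ge1$ skipped cycles with probability $[(1+o(1))e^{-\alpha T}]^k$, uniformly in $k$. Conditionally on any fixed $k\ge0$, the length $\ell$ of the ensuing irregular interval satisfies, in distribution,*
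$$\frac{\ell-(k+1-a-r)T}{\tau_T}\to W'+\sigma W. \tag{11}$$

The regular phases are therefore $(-a,r)$, and not the stability window $(-b,b)$. The balance (6) is the entry–exit relation of delayed bifurcations [13]. The power law for $\kappa$ is the usual crisis scaling [12,14].

The hypotheses can be checked by hand for
$$f_R(x)=R\,\big(1-|1-x|^{2/3}\big),\qquad 1<R<X<2. \tag{12}$$
Up to symmetry, maps of this form are the one-dimensional reduction of the Lorenz-type flow of Ref. [15]. With $t=|1-x|^{1/3}$, the left and right branches give
$$D=\tfrac23\Big[1+\frac1{t(1+t)}\Big]>1,\qquad D=\tfrac23\Big[\frac1{t(1-t)}-1\Big]\ge2 .$$
Also $\mu=\log(2R/3)$, so $R_{cr}=3/2$. Since $v=f_R(2-R)$, the sign of $v-u$ is that of $f_R(2-R)-(2-R)$, hence that of $8(R-1)-R^3$. This has the simple root $R_*=\sqrt5-1$.

To check the last part of (H3), let $z>1$ be the fixed point on the right branch and $\hat z<1$ its other preimage. On $[\hat z,z]$ the second iterate expands logarithmic length by more than $2$. An interval whose images all missed $z$ could be folded only inside $(\hat z,z)$, so it would grow forever. Thus some image contains $z$, and a later one contains $[1,z]$. The same expansion gives $v<\hat z$. Further images therefore contain a two-sided neighbourhood of $z$, and finally $[v,m]$.

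Now take $R_0=R_{cr}$ in (12), and put $y=2A/3$ and $\sin\vartheta=(R_{cr}-R_*)/A$, with $0<\vartheta<\pi/2$. Then
$$\bar\mu=\log\frac{1+\sqrt{1-y^2}}2,\qquad I\le\Delta-\bar\mu\le\frac{I}{1-y\sin\vartheta},\qquad I=\frac{y(1-\cos\vartheta)}{2\pi}.$$
This gives $\Delta>0.005$ for $A=0.3$ and $\Delta<-0.01$ for $A=0.45$. Both signs survive small changes of $R_0$. So the condition $R_0>R_{cr}$ is neither necessary nor sufficient for resonance.

We turn to the proof, beginning with single orbits. Below, $C$ and $c$ are positive constants independent of $T$, and $f_n,m_n,\mu_n$, etc. are taken at $R=R_n$. Let $\psi_R^\pm$ be the inverse branches. Put $g_R=1/D_R$, with $g_R(1)=0$. By compactness, $g_R\le\theta_0<1$ on $[\delta,X]$.

Consider the recursion
$$q_n=\max\{\delta,\psi_n^-(q_{n+1})\}. \tag{13}$$
Its right side contracts logarithmic distance on $[\delta,1]$ by $\theta_0$ and is Lipschitz in $R$. Hence it has a unique periodic solution, and $q_n=w(R_n)+O(1/T)$, where $w=\max(\delta,u)$ is Lipschitz. At phases in and near $[b,1-b]$ we have $q_n=\delta$ exactly. Define the intervals
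$$Q_n=\{q_n<x\le m_{n-1}:f_n(x)>q_{n+1}\},\qquad Q_R=\{w<x\le m:f_R(x)>w\}.$$
The endpoints of $Q_R$ are Lipschitz in $R$, and those of $Q_n$ are within $C/T$ of those of $Q_{R_n}$. We take $Q=Q_{n_0}=(\delta,m_{n_0-1}]$.

An orbit *leaks* at step $n$ if $x_n\in Q_n$ and $x_{n+1}\notin Q_{n+1}$. This requires $f_{n+1}(m_n)\le q_{n+2}$. By (H3), leaks therefore occur only for $|n|\le aT+C$, modulo $T$. After a leak $x_{n+2}\le q_{n+2}$, and the orbit stays at or below the threshold as long as it exceeds $\delta$. It thus visits $(0,\delta]$ before phase $b$. For orbits starting in $Q$, skipping is consequently the same as not leaking. By expansion,
$$\delta<x_k\le q_k\ \text{ for } n\le k\le n+l\quad\Longrightarrow\quad\log(q_n/x_n)\le C\theta_0^{\,l}. \tag{14}$$

**Lemma 1.** *(a) If $\Delta>0$ and $x_{n_0}\in Q$, then $x_n\in Q_n$ for $rT+C\le n\le n_0+T$. If $\bar\mu>0$, every orbit in $(0,X]$ lies in $Q$ at the start of some cycle.*

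*(b) If $\Delta>0$, $x_{n_0}\in Q$, and the regular interval $[i,j]$ has $i\le0$, then $\int_{i/T}^{j/T}\mu\,ds=O(1/T)$. Moreover $x_n\le Ce^{-c\min(n-i,\,j-n)}$ on $[i,j]$.*

*(c) If $\Delta<0$, there is $\epsilon>0$ such that $x_n\to0$ whenever $x_i\le\delta$ for some $i$ with $|i+aT|\le\epsilon T$.*

*Proof.* For $x_n\le1$,
$$\mu_n\le\log(x_{n+1}/x_n)\le\mu_n+Cx_n. \tag{15}$$
The set $(0,\delta]$ can be entered only from the left branch and at phases in $(-b,b)$, and the entry point is at least $c\delta$. A stay lasting from its entry time $i$ to time $n$ in the same cycle therefore gives
$$\log x_n\ge T\int_{i/T}^{n/T}\mu\,ds-C.$$
For an orbit starting in $Q$ we have $i\ge-aT-C$, so the integral is at least $\int_{-a}^{n/T}\mu\,ds-C/T$. By (6), every stay ends before $rT+C$.

If $\bar\mu>0$, the same bound shows that no stay begun within a cycle lasts to its end. A stay covering a whole cycle increases $\log x$ by at least $T\bar\mu-C$, which cannot continue forever. This proves (a).

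For small $\epsilon$ we have $u>\delta$ at phases in $[-a-\epsilon,a+\epsilon]$. There, orbits in $(0,\delta]$ decrease geometrically. In (b) this gives $x_{\lfloor aT\rfloor}\le e^{-cT}$. By induction with (15), $x_n$ stays exponentially small in $T$ up to a fixed phase slightly larger than $b$. From then until it leaves, $x_n$ grows geometrically, since $\mu_n\ge c$. This gives the stated bound and $\sum_{n=i}^jx_n\le C$. Both $x_i$ and $x_{j+1}$ are comparable to $\delta$, so summing (15) proves (b).

In (c), $\bar\mu<\Delta<0$. For small $\epsilon$ it follows that $\int_{i/T}^s\mu\le-c(1+s)$ for all $s\ge0$. The initial geometric decrease and induction with (15) give $\log x_n\le-c(T+n)$ for $n\ge0$. ∎

To follow ensembles we use densities with respect to $d\nu=dx/x$. They have compact support in $(0,X]$ and are extended by zero. Write $\|h\|$ for the $L^1(\nu)$ norm and $V(h)$ for the total variation. Let $V_\delta(h)$ be the variation on $[\delta,X]$, including jumps at the endpoints, so that $\sup_{[\delta,X]}|h|\le V_\delta(h)$. The transfer operator is $\mathcal L_Rh=\sum_\pm(g_Rh)\circ\psi_R^\pm$.

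One inequality of Lasota–Yorke type [16] holds throughout the cycle, even while $0$ is attracting. With $\theta=(1+\theta_0)/2$,
$$V(\mathcal L_Rh)\le V(h)-(1-\theta)V_\delta(h)+C_0\|h\|. \tag{16}$$
Indeed, $g_R$ vanishes at the cusp, so
$$V(\mathcal L_Rh)\le V(g_Rh)\le\int g_R\,|dh|+\int|h|\,|dg_R|.$$
The first term is at most $V(h)-(1-\theta_0)V_\delta(h)$. Since $|g_R'|\le C|x-1|^{-\beta}$, a fixed small neighbourhood of $1$ contributes at most $\frac12(1-\theta_0)V_\delta(h)$ to the second. The rest contributes at most $C_0\|h\|$.

Orbits that have not leaked evolve under $\mathcal K_n=1_{Q_{n+1}}\mathcal L_n$. Its unforced version is $\mathcal K_R=1_{Q_R}\mathcal L_R$. Restriction to an interval does not increase $V$. For $h$ supported in $[\delta,X]$, both operators therefore satisfy
$$V(\mathcal Kh)\le\theta V(h)+C_0\|h\|. \tag{17}$$
For such $h$ we also have
$$\|(\mathcal K_n-\mathcal K_R)h\|\le C\,(|R_n-R|+1/T)\,V(h). \tag{18}$$
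To see this, note that $\xi_R=\partial_R\log f_R$ has uniformly bounded variation on $[\delta,X]$. For a smooth test function $\varphi$,
$$\Big|\partial_R\!\int\varphi\,\mathcal L_Rh\,d\nu\Big|=\Big|\int\varphi'\,\mathcal L_R(\xi_Rh)\,dx\Big|\le C\sup|\varphi|\,V(h).$$
Moving the endpoints of the interval costs at most their displacement times $CV(h)$, which gives (18). We set $B_0=2C_0/(1-\theta)$.

Consider first the unforced maps with $R\ge R_*$. We use the following result [17]. For a piecewise monotone map whose weight $g$ has bounded variation and $\sup g<1$, the transfer operator is quasi-compact on functions of bounded variation. Its peripheral spectrum comes from finitely many cyclically permuted mixing components, with densities of bounded variation.

Here every orbit in $Q_R$ enters $[v,m]$, and each component contains an interval. By (H3) there is just one component. Thus on $Q_R$ there is a unique invariant density $h_R$, and $\mathcal L_R^lh\to h_R\int h\,d\nu$ exponentially in operator norm. By (17), $V(h_R)\le B_0$.

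For $d=R_*-R>0$ we need estimates that are explicit in $d$. Here $Q_R=(u,\hat u)$, with $f_R(\hat u)=u$. Let $J_R=[x_-,x_+]$, where
$$x_-=(v+2u)/3,\qquad x_+=\psi_R^+\big((2v+u)/3\big).$$
Since $u-v\ge cd$, this interval contains $Q_R$, stays below $m$, and is mapped into itself by both inverse branches, all with margins at least $cd$. The inclusions survive changes of $R$ by a small multiple of $d$. Along a slowly varying sequence, therefore, the values of $\mathcal L_nH$ on $J_{R_{n+1}}$ depend only on those of $H$ on $J_{R_n}$.

By (3), the weights $G^\pm=g_R\circ\psi^\pm_R$ are comparable to $(m-x)^{1/\beta-1}$. On $J_R$ the first two derivatives in $(R,x)$ of $\psi^\pm$ and $\log G^\pm$ are $O(d^{-2})$, and
$$|\log G^\pm(x)-\log G^\pm(x')|\le C\log\big(1+|x-x'|/d\big)+C|x-x'|. \tag{19}$$
Suppose $d\ge d_0$ along the sequence, and put $\Lambda=Cd_0^{-1/4}$ with $C$ large. Take the cone of positive functions with
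$$|\log H(x)-\log H(x')|\le\Lambda|\log x-\log x'|^{1/4}.$$
By (19), each branch of each operator maps this cone into the one with constant $\theta'\Lambda$, for a fixed $\theta'<1$. The smaller cone has Hilbert diameter at most $C\Lambda$ in the larger one. Birkhoff's theorem then contracts the Hilbert metric by $\tanh(C\Lambda/4)$ per step [18]. So after $l\ge1$ steps any two functions of the cone satisfy
$$\operatorname{osc}\,\log(H_l/H'_l)\le C\Lambda\,(1-e^{-C\Lambda})^{l-1}. \tag{20}$$

Any $\rho\ge0$ of bounded variation comes close to this cone. Let $\psi_\omega$ range over the $2^l$ inverse branches of an $l$-fold composition $\mathcal L^{(l)}$. Let $G_\omega\le\theta_0^l$ be their weights, and $c_\omega=\inf\rho\circ\psi_\omega$. The ranges of the branches have disjoint interiors, so
$$0\le\mathcal L^{(l)}\rho-\sum_\omega c_\omega G_\omega\le\theta_0^{\,l}\,V(\rho). \tag{21}$$
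The sum belongs to the cone unless it vanishes. For an unforced map, (21) also holds on $Q_R$ up to and including $R=R_*$.

**Lemma 2.** *For $R<R_*$, $\mathcal L_R$ has a positive eigenfunction $H_R$ on $J_R$, with eigenvalue $e^{-\kappa(R)}$ and $|(\log H_R)'|\le C/d$. Let $h_R$ be its normalized restriction to $Q_R$. For small $d$ we have $V(h_R)\le B_0$. As $d\to0$, $\kappa\sim\chi d^\gamma$, where*
$$\chi=h_{R_*}(1)\,\big(k_+^{-\gamma}+k_-^{-\gamma}\big)\left|\frac{(v-u)'(R_*)}{f'_{R_*}(m)}\right|^\gamma>0,\qquad k_\pm=\partial_2\phi_\pm(R_*,0). \tag{22}$$

*Proof.* The cone contraction gives $H_R$, as a limit of normalized iterates of $1$; this is the density of Pianigiani and Yorke [19]. The derivative bound follows from (19) and the contraction of the inverse branches. As $h_R$ is bounded above and below, its eigenvalue under $\mathcal K_R$ is $e^{-\kappa}$.

We have $1-e^{-\kappa}=\int_Eh_R\,d\nu$, where $E=\{f_R\ge\hat u\}$ is a hole around $1$. From (3) and $m-\hat u\sim(u-v)/|f_{R_*}'(m)|$,
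$$\nu(E)\sim\big(k_+^{-\gamma}+k_-^{-\gamma}\big)\,\big|(v-u)'(R_*)/f_{R_*}'(m)\big|^\gamma\,d^\gamma.$$
Since $\sup h_R\le C/d$ and $\gamma>1$, we get $\kappa\to0$. Then (17) gives $V(h_R)\le C_0/(e^{-\kappa}-\theta)\le B_0$.

Apply (21) to $h_R=e^{l\kappa}\mathcal K_R^lh_R$. The $c_\omega$ are bounded, and each $G_\omega$ is jointly continuous in $(R,x)$ up to $R=R_*$. Hence the $h_R$ are equicontinuous. Any limit as $R\uparrow R_*$ is invariant under $f_{R_*}$, so $h_R\to h_{R_*}$ uniformly near $1$.

Finally, at $R_*$ some $c_\omega$ is positive for large $l$. Also $G_\omega(1)>0$, since preimages of interior points of $[u,m]$ are interior. Thus $h_{R_*}(1)>0$. ∎

We now restore the forcing. Put
$$\eta=(\log T)^{-3},\qquad M=\lfloor(a-\eta)T\rfloor.$$
Call the steps $-M\le n<M$ (modulo $T$) *deep* and the others *shallow*. Fix any constant $B\ge B_0+1$. The next lemma adapts the perturbation method of Keller and Liverani [16]; compare Ref. [10].

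**Lemma 3.** *Along a run of shallow steps let $\rho_{n+1}=\mathcal K_n\rho_n/p_n$, where $p_n=\|\mathcal K_n\rho_n\|$. Suppose the initial probability density lies on $Q_n$ and has $V\le B$. Then $V(\rho_n)\le B$ and $p_n=1-O(\eta)$ throughout. After the first $C\log T$ steps,*
$$\|\rho_n-h_{R(s)}\|+\big|p_n-e^{-\kappa(R(s))}\big|\le\frac{C\log^2T}{T}\qquad\text{for }|sT-n|\le1. \tag{23}$$
*Along $l$ steps at which no leak is possible, the variation of a function of zero mean on $Q_n$ is multiplied by at most $Ce^{-cl}$.*

*Proof.* At a shallow step the leaking set has measure $O(\eta)$. So for $h$ on $Q_n$,
$$\Big|\int(\mathcal K_nh-h)\,d\nu\Big|\le C\eta V(h).$$
With (17), this gives the first two assertions.

Fix $\zeta>0$. For each $R\ge R_*$ choose $l_R$ such that $\|\mathcal K_R^{l_R}h\|\le|\int h\,d\nu|+\zeta V(h)$ for all $h$ on $Q_R$. Let $h$ have zero mean on $Q_n$, with $R_n$ in a small enough neighbourhood of $R$. Restricting $h$ to $Q_R$ and using (18) gives
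$$\|\mathcal K_{n+l-1}\cdots\mathcal K_nh\|\le2\zeta V(h)$$
for $l=l_R$, and hence for all larger $l$. Finitely many of these neighbourhoods cover all shallow values of $R_n$, so one $l$ serves for all. After $l'$ more steps, (17) bounds the variation by $C(\theta^{l'}+\zeta)V(h)$.

We thus obtain a fixed block length such that every block $\mathcal M$ starting at a shallow step satisfies $V(\mathcal Mh)\le V(h)/4$ for $h$ of zero mean. This proves the last assertion.

For two probability densities with $V\le B$ and difference $h=\rho-\rho'$,
$$\frac{\mathcal M\rho}{\|\mathcal M\rho\|}-\frac{\mathcal M\rho'}{\|\mathcal M\rho'\|}=\frac1{\|\mathcal M\rho\|}\Big(\mathcal Mh-\frac{\mathcal M\rho'}{\|\mathcal M\rho'\|}\int\mathcal Mh\,d\nu\Big).$$
On a shallow block $|\int\mathcal Mh\,d\nu|\le C\eta V(h)$. So the normalized evolution halves $V(\rho-\rho')$ over each block.

Now take $l=\lceil C\log T\rceil$ and $R=R(s)$. Let $\rho'$ be the normalized restriction of $h_R$ to $Q_{n-l}$. By (18),
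$$\|\mathcal K_{n-1}\cdots\mathcal K_{n-l}\rho'-e^{-l\kappa(R)}h_R\|\le Cl^2/T,$$
and $l\kappa(R)\to0$ by Lemma 2. For $C$ large, the normalized image of $\rho'$ is within $1/T$ of $\rho_n$. This proves the first bound in (23), and (18) gives the second. ∎

The deep steps need a finer argument, because errors of order $1/T$ per step could change the prefactor in (9). Let $\bar\kappa_n$ be the average of $\kappa(R(s))$ over $|sT-n|\le1/2$. These averages sum to $\alpha T$ over a cycle.

**Lemma 4.** *Let $\rho_n$ evolve as in Lemma 3, from before time $-aT$ up to time $-M$. Then, pointwise,*
$$\mathcal K_{M-1}\cdots\mathcal K_{-M}\,\rho_{-M}=\big(1+O(T^{-1/2})\big)\exp\Big(-\sum_{n=-M}^{M-1}\bar\kappa_n\Big)\,\tilde\rho,$$
*where $\tilde\rho$ is a probability density on $Q_M$ with $V\le B$.*

*Proof.* Put $L=\lfloor T^{1/10}\rfloor$. For $-M-2L\le n\le M$ we have $d\ge c\eta$. We may therefore take $\Lambda=C(\log T)^{3/4}$, so that $e^{C\Lambda}=T^{o(1)}$. The right side of (20) is then below $T^{-2}$ for $l\ge L$. At these times $Q_n\subset J_{R_n}$, and both preimages of each point of $Q_{n+1}$ lie in $Q_n$. Hence $\mathcal K_n$ and $\mathcal L_n$ give the same values on $Q_{n+1}$.

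Apply (21) to the $\lceil C\log T\rceil$ steps ending at time $-M-L$. The mass lost during these steps is $o(1)$, so the resulting function of the cone is bounded below by $T^{-o(1)}$. For $C$ large it equals the surviving density up to a factor $1+O(T^{-2})$. Call it $H_{-M-L}$, and define $H_{n+1}=\mathcal L_nH_n$ on $J_{R_{n+1}}$. By positivity, the same relative accuracy holds on $Q_n$ up to time $M$.

For a parameter sequence $\mathbf z=(z_{-L},\dots,z_0)$ define
$$\Psi(\mathbf z)=\log\frac{(\mathcal L_{z_0}\mathcal L_{z_{-1}}\cdots\mathcal L_{z_{-L}}1)(1)}{(\mathcal L_{z_{-1}}\cdots\mathcal L_{z_{-L}}1)(1)}.$$
For $|n|\le M$, and $R$ within $C/T$ of $R_n$, (20) gives
$$\log\frac{H_{n+1}(1)}{H_n(1)}=\Psi(R_{n-L},\dots,R_n)+O(T^{-2}),\qquad\Psi(R,\dots,R)=-\kappa(R)+O(T^{-2}).$$

The numerator and denominator in $\Psi$ have the form $\sum_\omega e^{S_\omega}$. Each $S_\omega$ is a sum of at most $L+1$ terms $\log G^\pm$ along a backward orbit. Let all $z_k$ be within $CL/T$ of $R_n$, and differentiate in a direction of unit supremum norm.

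The inverse branches contract, so the first and second derivatives of the orbit points are $O(1)$ and $O(\eta^{-2})$. Those of $S_\omega$ are then $O(L\eta^{-2})$ and $O(L\eta^{-4})$. The first derivative of $\log\sum e^{S_\omega}$ is a weighted mean, and the second is a weighted mean plus a variance. Both are $O(L^2\eta^{-4})$.

Since $R_{n+k}=R_n+kR'(n/T)/T+O(L^2/T^2)$, Taylor's formula gives
$$\log\frac{H_{n+1}(1)}{H_n(1)}=-\bar\kappa_n+\frac{R'(n/T)}{T}\,\Gamma(R_n)+O\big(L^4\eta^{-4}T^{-2}\big). \tag{24}$$
Here $\Gamma(R)=\sum_kk\,\partial_k\Psi(R,\dots,R)=O(L^3\eta^{-4})$. We replaced $\kappa(R_n)$ by $\bar\kappa_n$ using the midpoint rule for $\Psi(R(s),\dots,R(s))$.

The middle term in (24) is a geometric phase, of the kind known in stochastic kinetics [20]. It is odd in $n$, because the forcing retraces its path. On summing over $-M\le n<M$ it cancels, apart from one term. The total error is $O(L^4\eta^{-4}/T)=O(T^{-1/2})$.

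The first-derivative bound holds at every point of $J_{R_M}$, not only at $x=1$. With (20), it shows that $H_M$ and $H_{-M}$ are both proportional to $H_{R_M}$, up to factors $1+O(T^{-1/2})$. The endpoints of $Q_{\pm M}$ are within $C/T$ of those of $Q_{R_M}$. By Lemma 2, the integrals of $H_{R_M}$ over $Q_M$ and $Q_{-M}$ therefore agree to this accuracy. Its normalized restriction $\tilde\rho$ to $Q_M$ has $V\le B_0+o(1)$. ∎

**Lemma 5.** *Start at a time $n\in[n_0,-aT-\sqrt T]$ with a probability density $\rho$ on $Q_n$ such that $V(\rho)\le B$. The following hold uniformly in $n$ and $\rho$.*

*(a) The time $i$ of the first visit to $(0,\delta]$ satisfies $(i+aT)/\tau_T\to W$ in distribution.*

*(b) At time $n_0+T$, the orbits that have not leaked have density $(1+o(1))e^{-\alpha T}\tilde\rho$, pointwise. Here $\tilde\rho$ is a probability density on $Q$ with $V\le B$.*

*Proof.* Only $O(\eta T)$ shallow steps have $p_n\ne1$ or $\bar\kappa_n\neq0$. By (23), replacing $\log p_n$ by $-\bar\kappa_n$ at these steps produces a total error $O(\eta\log^2T)=o(1)$. The first $C\log T$ steps after time $M$, where (23) is not yet available, add $O(\eta\log T)$. Together with Lemma 4 and positivity, this proves (b).

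Since $\tau_T\ll\eta T$, the probability of no leak up to time $-aT+t\tau_T$ is
$$(1+o(1))\exp\Big(-T\int_{-a}^{-a+t\tau_T/T}\kappa(R(s))\,ds\Big)\to\exp(-t^{\gamma+1}),$$
by Lemma 2 and (7). By (16), the full density never exceeds $CT$ during the cycle. By (14), the probability that a leaked orbit takes more than $l+2$ steps to reach $(0,\delta]$ is thus at most $CT^2\theta_0^l$. Taking $l$ to be a large multiple of $\log T$ proves (a). ∎

*Proof of the Theorem.* Let $\Delta>0$. By Lemma 1(a), one cycle maps $Q$ into itself; call its transfer operator $\mathcal P$. By (16), the variation grows by at most $CT\|h\|$ before time $rT+C$. The remaining steps of the cycle, at least $cT$ in number, take place in the $Q_n$ without leaks. So (17) and Lemma 3 give
$$V(\mathcal Ph)\le e^{-cT}V(h)+B_0\|h\|,\qquad V(\mathcal Ph)\le e^{-cT}V(h)\ \text{ if }\int h\,d\nu=0. \tag{25}$$
Hence $\mathcal P$ has an invariant density $\rho^*$ with $V(\rho^*)\le B$. By approximation, $\mathcal P^k\rho\to\rho^*$ in $L^1$ for every density $\rho$ on $Q$. This gives uniqueness and mixing.

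The set of points whose time averages are given by $\rho^*$ is invariant and has full $\rho^*$-measure. By the convergence just proved, it has full Lebesgue measure in $Q$. For $\bar\mu>0$, Lemma 1(a) extends this to $(0,X]$. For $\bar\mu<0$, the multiplier of $0$ over a cycle is $e^{T\bar\mu+O(1)}<1$.

Let $\Delta<0$, and take $\epsilon$ from Lemma 1(c). Evolve any density of bounded variation, deleting the mass in $(0,\delta]$ at all phases in the window $[-a-\epsilon,-a+\epsilon]$. Deleted orbits converge to $0$. Suppose the remaining mass decreases to $p>0$. We apply (16) outside the window and (17) inside it. In all late cycles this gives $V\le Cp$ at phase $-a-\epsilon/2$, with $C$ independent of $T$.

At that phase, at least half the mass lies either in $Q_n$ or in $(\delta,q_n]$. In the first case Lemma 5(a), with a larger $B$, shows that almost all of that half is deleted before the window closes. In the second case (14) shows the same. Every late cycle would then delete at least $p/3$, which is impossible. This completes (i).

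Statement (iii) is Lemma 5(b) applied to $\rho^*$. Lemmas 5(a) and 1(b) give the law of $i$ and the relation between $i$ and $j$. Linearizing that relation about (6) gives $rT-j=(\sigma+o(1))(i+aT)+O(1)$, which proves (iv).

For (ii), let $\rho_n^*$ be the stationary density at time $n$. At a fixed phase $s\in(-a,r)$, $x_n\to0$ in probability, by (iv) and Lemma 1(b). At a fixed phase $s\in(r,1-a)$, Lemma 1(a), (17) and (23) give $\rho_n^*\to h_{R(s)}$ in $L^1$.

For fixed $T$, orbits from $Q$ stay bounded away from $0$. The logarithmic coordinate therefore gives the same Lyapunov exponent, and
$$\lambda_T=\frac1T\sum_{n=n_0}^{n_0+T-1}\int\log D_n\;\rho_n^*\,d\nu>0.$$
Summing (16) over a cycle gives $\sum_nV_\delta(\rho_n^*)\le CT$. The time-averaged density is thus bounded near the cusp, uniformly in $T$, and the logarithmic singularity of $\log D$ is uniformly integrable. Since $D_R(x)\to1$ as $x\to0$, the limit (8) follows.

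Let $\bar x_n$ be the stationary mean at time $n$. The function $(x-\bar x_n)\rho_n^*$ has zero mean and variation at most $CT$. By (16) and (25), $|\mathrm{Cov}(x_n,x_{n+t})|\le e^{-ct}$ for $t\ge2T$. The rest of the time-averaged autocovariance is the autocovariance of the periodic sequence $\bar x_n$. At multiples of $T$ this is the variance of that sequence. It stays bounded away from zero, because $\bar x_n\to0$ at phases in $(-a,r)$ while $\bar x_n\ge\delta$ at phases in $(r,1-a)$. This proves (ii).

For (v), let $F$ be the event that cycle $0$ is not skipped, or the event $\{j\ge rT-t\sigma\tau_T\}$ with $t>0$ fixed. Both have probability bounded below. The first has as density a difference of two densities of variation $O(T)$. The second is the restriction to $(0,\delta]$ at a single time. In either case, the argument for (25) shows that the density conditioned on $F$ has $V\le B$ at the start of cycle $1$.

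Apply Lemma 5(b) $k$ times, using positivity, and then Lemma 5(a). Conditionally on $F$, exactly $k\ge1$ skips have probability $[(1+o(1))e^{-\alpha T}]^k$, and no skip has probability $1-o(1)$. Given $k$, the next entry time $i'$ satisfies $(i'-(k+1-a)T)/\tau_T\to W'$. Neither limit depends on $t$. So, given $k$, the variable $(rT-j)/\tau_T$ still tends to $\sigma W$ and is asymptotically independent of $i'$. Since $\ell=i'-j$, we obtain (11). ∎

In conclusion, noise-free resonance in Lorenz maps is governed by three functions of the unforced system. The exponent $\mu$ of the regular state decides whether resonance occurs and when chaos returns. The escape rate $\kappa$ fixes the probability of a skip and the shape of the residence-time peaks. The exponent $\lambda$ of the attractor fixes the Lyapunov exponent, which receives no contribution from the regular interval, where contraction is later undone.

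We have not treated the borderline case $\Delta=0$, added noise, or the Lorenz equations themselves, in which the return time feeds back on the phase of the forcing. For those equations we conjecture the same threshold and scaling laws, with $R_*\approx24.06$ and $\beta\approx1/4$, the ratio of the weak stable and unstable rates at the origin. This would give $\tau_T\propto T^{4/5}$, to be compared with the exponent $3/4$ fitted for a linear drift in Ref. [8].

The result also sharpens the picture of seasonal predictability proposed in Ref. [4]. The beginning of the regular "summer" is uncertain by a time of order $T^{\gamma/(\gamma+1)}$, which grows with the length of the year. Once it has begun, its end can be forecast to within a bounded number of iterations, however long the year is. A year with no summer at all has probability asymptotic to $e^{-\alpha T}$.

---

[1] R. Benzi, A. Sutera and A. Vulpiani, J. Phys. A **14**, L453 (1981); C. Nicolis, Tellus **34**, 1 (1982).

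[2] L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[3] G. Nicolis, C. Nicolis and D. McKernan, J. Stat. Phys. **70**, 125 (1993); V. S. Anishchenko, A. B. Neiman and M. A. Safanova, *ibid.* **70**, 183 (1993).

[4] A. Crisanti, M. Falcioni, G. Paladin and A. Vulpiani, *Stochastic resonance in deterministic chaotic systems*, arXiv:chao-dyn/9405012.

[5] E. Reibold, W. Just, J. Becker and H. Benner, Phys. Rev. Lett. **78**, 3101 (1997).

[6] S. Sinha and B. K. Chakrabarti, arXiv:chao-dyn/9803033.

[7] O. V. Maslennikov and V. I. Nekorkin, Chaos **23**, 023129 (2013); O. V. Maslennikov, V. I. Nekorkin and J. Kurths, Chaos **28**, 033107 (2018).

[8] J. Cantisán, J. M. Seoane and M. A. F. Sanjuán, arXiv:2009.11017.

[9] N. Dobbs and M. Stenlund, Ergodic Theory Dynam. Systems **37**, 2556 (2017).

[10] A. Mohapatra and W. Ott, Discrete Contin. Dyn. Syst. **34**, 3747 (2014); B. Geiger and W. Ott, arXiv:1808.05315.

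[11] J. Atnip, G. Froyland, C. González-Tokman and S. Vaienti, arXiv:2307.00774.

[12] E. N. Lorenz, J. Atmos. Sci. **20**, 130 (1963); J. A. Yorke and E. D. Yorke, J. Stat. Phys. **21**, 263 (1979).

[13] A. I. Neishtadt, Differential Equations **23**, 1385 (1987); C. Baesens, Physica D **53**, 319 (1991).

[14] C. Grebogi, E. Ott and J. A. Yorke, Phys. Rev. Lett. **57**, 1284 (1986).

[15] V. N. Belykh, N. V. Barabash and I. V. Belykh, Chaos **29**, 103108 (2019).

[16] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973); G. Keller and C. Liverani, Ann. Scuola Norm. Sup. Pisa **28**, 141 (1999).

[17] F. Hofbauer and G. Keller, Math. Z. **180**, 119 (1982); M. Rychlik, Studia Math. **76**, 69 (1983).

[18] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957); C. Liverani, Ann. of Math. **142**, 239 (1995).

[19] G. Pianigiani and J. A. Yorke, Trans. Amer. Math. Soc. **252**, 351 (1979).

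[20] N. A. Sinitsyn and I. Nemenman, Europhys. Lett. **77**, 58001 (2007).
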